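\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Vu}{\mathcal{V}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\pj}{{}^{p}\!j}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Truncated bialgebras and uniqueness of factorization data on $\sym(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

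\begin{document}

\begin{abstract}
Carnovale, Esposito and Rubio y Degrassi showed that the category $\FP_{\leq d}$ of factorized perverse sheaves on divisors with multiplicities at most $d$ is equivalent to the category $\FP^{\leq d}$ of factorized perverse sheaves on divisors of degree at most $d$. We prove that both are equivalent to the category of connected bialgebras modulo $d+1$, as those authors expected. We identify the three extension functors algebraically and find the exact perverse amplitude of the derived extensions.

We then answer their question whether a perverse sheaf has at most one factorization datum up to automorphism. Over an algebraically closed field of characteristic zero the answer is yes for vector spaces, for super vector spaces, and for vector spaces graded by a torsion-free abelian group and braided by any bicharacter. For representations of a finite group $G$ it is yes if and only if $G$ is cyclic.
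\end{abstract}

\maketitle

``Le superflu, chose tr\`es n\'ecessaire.'' (Voltaire)

\section{Introduction}

Let $\Vu$ be an abelian braided monoidal category with exact tensor product, linear over a field $\Bbbk$ of characteristic zero. Kapranov and Schechtman \cite{KS} proved that the category $\CB$ of connected bialgebras in $\Vu$ is equivalent to the category $\FP$ of factorized perverse sheaves on $\sym(\CC)=\coprod_n\sym^n(\CC)$. An object of $\FP$ is a perverse sheaf together with a factorization datum, which describes the sheaf near a sum of disjoint divisors as an outer tensor product. A filtered version of the equivalence was obtained by Ma \cite{Ma}.

\medskip

Carnovale, Esposito and Rubio y Degrassi \cite{CER} studied two truncations of $\FP$. The category $\FP_{\leq d}$ lives on the divisors with multiplicities at most $d$, and $\FP^{\leq d}$ lives on the divisors of degree at most $d$. Their main theorem says that restriction $\FP_{\leq d}\to\FP^{\leq d}$ is an equivalence. For $d=1$ they obtain two more precise statements: both categories are equivalent to $\Vu$, and any two factorization data on a perverse sheaf differ by an automorphism of the sheaf.

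Both statements are left open beyond $d=1$. For the first one, the introduction of \cite{CER} predicts that $\Vu$ should be replaced by the category $\CB^{\leq d}$ of connected bialgebras modulo $d+1$ defined in \cite{CER-A}. A geometric interpretation of the approximations of Nichols algebras had been announced by the same authors as work in progress \cite{Es}. For the second one, \cite[Section 5]{CER} suggests, on the basis of \cite{KS2}, that uniqueness might hold on the whole of $\sym(\CC)$.

\medskip

We settle both problems. First we describe the truncated categories for every $d$ and every $\Vu$.

\medskip

\noindent{\bf Theorem A. }For each $d\geq1$ there are equivalences
\[\FP_{\leq d}\simeq\FP^{\leq d}\simeq\CB^{\leq d}.\]
They are compatible with change of $d$, and their limit is the equivalence of Kapranov and Schechtman (Theorem \ref{thm:A}).

\medskip

The truncation $\Theta_d\colon\CB\to\CB^{\leq d}$ has a left adjoint $\Psi_{d!}$ and a right adjoint $\Psi_{d*}$. Let $j\colon\sym_{\leq d}(\CC)\to\sym(\CC)$ be the inclusion of the divisors with multiplicities at most $d$.

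\medskip

\noindent{\bf Theorem B. }Under these equivalences $\pj_!$, $\pj_*$ and $j_{!*}$ correspond to $\Psi_{d!}$, $\Psi_{d*}$ and the image of $\Psi_{d!}\to\Psi_{d*}$. For any perverse sheaf $\FF$ on $\sym^n_{\leq d}(\CC)$, smooth along the stratification by multiplicities,
\[{}^pH^i(j_*\FF)=0={}^pH^{-i}(j_!\FF)\qquad\text{for } i>(d-1)\Big\lfloor\frac n{d+1}\Big\rfloor,\]
and this bound is optimal for all $n$ and $d$ (Theorems \ref{thm:B1}, \ref{thm:B2}).

\medskip

We turn to uniqueness. Write $\FD(\FF)$ for the set of factorization data on $\FF$, and put $\sym_{\leq\infty}=\sym$. For an abelian group $\Gamma$ and a bicharacter $\chi\colon\Gamma\times\Gamma\to\Bbbk^\times$, let $\Vect^\chi_\Gamma$ be the category of finite-dimensional $\Gamma$-graded vector spaces, with braiding $v\otimes w\mapsto\chi(a,b)\,w\otimes v$ for $v$ of weight $a$ and $w$ of weight $b$.

\medskip

\noindent{\bf Theorem C. }Let $\Bbbk$ be algebraically closed, $1\leq d\leq\infty$ and $\Vu=\Vect_\Gamma^\chi$. Assume that $\Gamma$ is torsion-free or, more generally, that
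\begin{equation}\label{eq:hyp}
\chi(a,a)\neq\chi(b,b)\quad\text{whenever $a-b$ is a non-zero torsion element.}
\end{equation}
Then for every perverse sheaf $\FF$ on $\sym_{\leq d}(\CC)$ the set $\FD(\FF)$ is empty or a single $\Aut(\FF)$-orbit (Theorem \ref{thm:C}).

\medskip

This covers vector spaces, super vector spaces, and the $\ZZ^r$-graded categories that contain the positive parts of quantum groups and the Nichols algebras of diagonal type. In these categories a connected bialgebra is determined up to isomorphism by its perverse sheaves alone. In general it is not. Following \cite{La}, call two homomorphisms $\rho,\rho'\colon G\to H$ \emph{element-conjugate} if $\rho(g)$ and $\rho'(g)$ are conjugate for each $g\in G$.

\medskip

\noindent{\bf Theorem D. }Let $\Bbbk$ be algebraically closed, $2\leq d\leq\infty$ and $\Vu=\Rep(G)$ for a finite group $G$. Let $(\FF,\mu)$ be a factorized perverse sheaf on $\sym_{\leq d}(\CC)$, let $H$ be the automorphism group of the underlying factorized sheaf of vector spaces, and let $\rho\colon G\to H$ be the action. Then $\FD(\FF)/\Aut(\FF)$ is in bijection with the conjugacy classes of homomorphisms $G\to H$ that are element-conjugate to $\rho$. There is a single orbit for all $(\FF,\mu)$ if and only if $G$ is cyclic (Theorem \ref{thm:D}).

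\medskip

In particular uniqueness fails for Yetter--Drinfeld modules over any non-cyclic finite group, and \eqref{eq:hyp} cannot simply be dropped from Theorem C. We do not classify all the categories $\Vu$ for which uniqueness holds.

\medskip

Section 2 fixes notation and states the results of \cite{KS} and \cite{CER} that we use. In Section 3 we deduce Theorem A from them, by showing that $\CB^{\leq d}$ and $\FP_{\leq d}$ are the same localization of $\CB\simeq\FP$. Section 4 treats extensions. Theorem C is proved in Section 5, independently of \cite{KS}: two factorization data give an algebra of quantum matrices, and the diagonal factor of a Gauss decomposition yields the required automorphism. Finite groups are treated in Section 6. A list of symbols closes the paper.

\section{Preliminaries}

Throughout, $\Bbbk$ has characteristic zero and $\Vu$ is a $\Bbbk$-linear abelian braided monoidal category whose tensor product is exact in each variable. Sheaves take values in $\Vu$ in the sense of \cite[\S 1.4]{KS}. Perverse sheaves are smooth along the stratification by multiplicities. Sheaf operations are derived, and $\pj_!={}^pH^0j_!$, $\pj_*={}^pH^0j_*$.

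\subsection{Factorized sheaves}
Let $U\subset\CC$ be the open unit square. Restriction from symmetric products of $\CC$ to those of $U$ is an equivalence on perverse sheaves \cite[Section 3]{CER}, and we identify the two settings.

Let $E_2$ be the operad of little squares. Each $\varphi\in E_2(r)$ gives an open embedding $a_\varphi\colon\sym(U)^r\to\sym(U)$ and an outer tensor product $\boxtimes_\varphi$. A path $\gamma$ from $\varphi$ to $\psi$ gives a braiding isomorphism $R_\gamma\colon\boxtimes_\varphi\to\boxtimes_\psi$ and a monodromy isomorphism $M_\gamma\colon a_\varphi^*\to a_\psi^*$.

We call $\varphi$ \emph{standard} if the projections of its squares to the imaginary axis are disjoint and occur in the order $1,\dots,r$. Standard embeddings are closed under composition and form a contractible space in each arity. For them $\boxtimes_\varphi$ is identified with the ordinary outer product $\boxtimes$, and $R_\gamma=\id$ along paths of standard embeddings.

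Let $\FF=(\FF_n)_{n\geq0}$ be a perverse sheaf on $\sym(U)$ with $\FF_0=\mathbf 1$. A \emph{factorization datum} is a family of isomorphisms $\mu_\varphi\colon\FF^{\boxtimes_\varphi r}\to a_\varphi^*\FF$, equal to the identity for $r=0$ and for $\varphi=\id_U$, such that
\begin{itemize}
\item[(F1)] $\mu_\psi\circ R_\gamma=M_\gamma\circ\mu_\varphi$ for each path $\gamma$ from $\varphi$ to $\psi$;
\item[(F2)] $\mu_{\varphi\circ(\psi_1,\dots,\psi_r)}=(\prod_la_{\psi_l})^*\mu_\varphi\circ\boxtimes_\varphi(\mu_{\psi_1},\dots,\mu_{\psi_r})$;
\item[(F3)] $\mu_{\varphi^\sigma}=\sigma^*\mu_\varphi$ for $\sigma\in\mathbb S_r$.
\end{itemize}
A morphism $(\FF,\mu)\to(\GG,\nu)$ is a morphism of perverse sheaves $f$ with $f_0=\id$ and $a_\varphi^*f\circ\mu_\varphi=\nu_\varphi\circ f^{\boxtimes_\varphi r}$ for all $\varphi$. This defines $\FP=\FP_{\leq\infty}$. The same definition on $\sym_{\leq d}(U)$ gives $\FP_{\leq d}$. Keeping only the components of total degree at most $d$ gives $\FP^{\leq d}$.

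In \cite[Section 4]{CER}, (F1) is imposed for $r=1$ and proved for all $r$. Our normalization in degree zero changes neither the categories, up to equivalence, nor the sets of orbits. Accordingly, elements of $\Aut(\FF)$ are the identity in degree zero. Thus $\FD(\FF)/\Aut(\FF)$ is the set of isomorphism classes of factorized sheaves whose underlying perverse sheaf is isomorphic to $\FF$.

\begin{thm}[{\cite[Theorems A, B, C and Section 3]{CER}}]\label{thm:CER}
Let $1\leq d<\infty$ and let $j=j_{\leq d}\colon\sym_{\leq d}(U)\to\sym(U)$ be the inclusion.
\begin{enumerate}
\item Restriction $\FP_{\leq d}\to\FP^{\leq d}$ is an equivalence.
\item The extensions $\pj_!$, $\pj_*$, $j_{!*}$ commute with $\boxtimes_\varphi$ and $a^*_\varphi$. They induce functors $\FP_{\leq d}\to\FP$ that are right inverse to $j^*$, and $\pj_!$ is left adjoint to $j^*\colon\FP\to\FP_{\leq d}$.
\item Restriction gives equivalences $\FP\simeq\varprojlim_d\FP_{\leq d}\simeq\varprojlim_d\FP^{\leq d}$.
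\end{enumerate}
\end{thm}

\subsection{Connected bialgebras}
A connected bialgebra is a family $A=(A_n)_{n\geq0}$ in $\Vu$ with $A_0=\mathbf 1$, with products $A_m\otimes A_n\to A_{m+n}$ and coproducts $A_{m+n}\to A_m\otimes A_n$ satisfying the axioms of a graded bialgebra. The maps with $m=0$ or $n=0$ are identities. A connected bialgebra \emph{modulo $d+1$} consists of those data and axioms that have total degree at most $d$, see \cite{CER-A}. Morphisms are the identity in degree zero. We obtain categories $\CB$ and $\CB^{\leq d}$ and truncation functors $\Theta_d\colon\CB\to\CB^{\leq d}$ and $\Theta_{d,c}\colon\CB^{\leq c}\to\CB^{\leq d}$. Each axiom involves only finitely many degrees, so $\CB\simeq\varprojlim_d\CB^{\leq d}$. Note that $\CB^{\leq1}=\Vu$.

Let $\iota\colon\sym^n(\RR)\to\sym^n(\CC)$ be the inclusion. The \emph{cells} of $\sym^n(\RR)$ are the connected components of its intersections with the strata.

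\begin{thm}[{\cite[Chapter 2 and Theorem 3.3.1]{KS}}]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item If $\FF$ is perverse on $\sym^n(\CC)$, then $\iota^!\FF$ is a sheaf in degree zero, constant on each cell. Hence its stalk $\Phi_n(\FF)$ at the divisor $n\cdot0$, the object of total vanishing cycles, is an exact functor of $\FF$.
\item There is an equivalence $L\colon\CB\to\FP$ with a quasi-inverse $\Phi$ that is given on underlying graded objects by $\Phi(\FF)=(\Phi_n(\FF_n))_{n\geq0}$.
\end{enumerate}
\end{thm}

\section{The truncated equivalence}

In this section we prove Theorem A. We fix $1\leq d<\infty$ and write $j=j_{\leq d}$. The left adjoint in the first lemma was constructed in \cite{CER-A} when $\Vu$ has a suitable functor to vector spaces. We need it in general.

\begin{lem}\label{lem:adj}
The functor $\Theta_d$ has a left adjoint $\Psi_{d!}$ and a right adjoint $\Psi_{d*}$. The adjunction maps $\id\to\Theta_d\Psi_{d!}$ and $\Theta_d\Psi_{d*}\to\id$ are isomorphisms.
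\end{lem}
\begin{proof}
Let $A\in\CB^{\leq d}$ and let $T$ be the tensor algebra on the graded object $A_1\oplus\dots\oplus A_d$. Each $T_n$ is a finite direct sum. For $m,n\geq1$ with $m+n\leq d$ there are two maps $A_m\otimes A_n\to T_{m+n}$, the inclusion and the product of $A$. Let $P$ be the quotient of $T$ by the ideal generated by their differences. It is a connected graded algebra because $\otimes$ is exact. For any connected graded algebra $B$, morphisms $P\to B$ correspond bijectively to morphisms $A\to\Theta_dB$ of truncated algebras.

Let $n\leq d$. The map $A_n\to P_n$ is an epimorphism, since the relations allow one to multiply out every summand of $T_n$. By associativity the iterated product $T_n\to A_n$ kills the relations, so it induces a left inverse. Thus $A\simeq\Theta_dP$.

The coproduct of $A$ is a morphism of truncated algebras $A\to\Theta_d(P\otimes P)$, where $P\otimes P$ is the braided tensor product algebra. It extends to an algebra morphism $P\to P\otimes P$. Coassociativity and the counit axioms are equalities between algebra morphisms with source $P$, so they hold because they hold in degrees at most $d$. For the same reason, an algebra morphism from $P$ to a connected bialgebra respects coproducts if and only if its truncation does. So $\Psi_{d!}A=P$ has the required properties.

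The category $\Vu^{op}$ satisfies our assumptions, and its (truncated) connected bialgebras form the category opposite to that for $\Vu$. The construction above in $\Vu^{op}$ gives $\Psi_{d*}$.
\end{proof}

\begin{lem}\label{lem:invert}
Let $f\colon\FF\to\GG$ be a morphism in $\FP$. Then $j^*f$ is invertible if and only if $\Theta_d\Phi(f)$ is invertible.
\end{lem}
\begin{proof}
By Theorem \ref{thm:CER}(1), $j^*f$ is invertible if and only if $f_n$ is invertible for all $n\leq d$. In that case so is $\Phi_n(f_n)$.

Conversely, assume that $\Phi_n(f_n)$ is invertible for all $n\leq d$. We argue by induction on $n$, starting from $f_0=\id$. A divisor of degree $n$ supported at two or more points has a neighbourhood $a_\varphi(\prod_l\sym^{n_l}(U))$ with all $n_l<n$. There $f_n$ is identified with $\boxtimes_\varphi(f_{n_l})_l$, which is invertible. So the kernel and cokernel of $f_n$ are supported on the closed stratum $\{n\cdot z\}\simeq\CC$. Each is therefore a shifted constant sheaf $V_\CC[1]$ with $V\in\Vu$. We have $\Phi_n(V_\CC[1])\simeq V$, and $\Phi_n$ is exact, so both vanish.
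\end{proof}

\begin{thm}\label{thm:A}
The functors
\[L_d=j^*L\Psi_{d!}\colon\CB^{\leq d}\to\FP_{\leq d},\qquad \Phi^{\leq d}=\Theta_d\,\Phi\,\pj_!\colon\FP_{\leq d}\to\CB^{\leq d}\]
are quasi-inverse equivalences, and $\Phi^{\leq d}(\FF)_n=\Phi_n(\FF_n)$. Hence $\FP_{\leq d}\simeq\FP^{\leq d}\simeq\CB^{\leq d}$. The $L_d$ commute with the transition functors up to coherent isomorphisms, and their limit is $L$.
\end{thm}
\begin{proof}
The counit $\Psi_{d!}\Theta_d\to\id$ is inverted by $\Theta_d$, hence by $j^*L$ thanks to Lemma \ref{lem:invert}. The counit $\pj_!j^*\to\id$ is inverted by $j^*$, hence by $\Theta_d\Phi$. This gives
\begin{equation}\label{eq:squares}
L_d\Theta_d\simeq j^*L,\qquad\Phi^{\leq d}j^*\simeq\Theta_d\Phi.
\end{equation}
Therefore $\Phi^{\leq d}L_d\simeq\Theta_d\Phi L\Psi_{d!}\simeq\id$ and $L_d\Phi^{\leq d}\simeq j^*L\Phi\,\pj_!\simeq\id$. The formula for $\Phi^{\leq d}(\FF)_n$ holds because $j$ is the identity in degrees $n\leq d$.

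Let $d\leq c$ and let $j^*_{d,c}\colon\FP_{\leq c}\to\FP_{\leq d}$ be restriction. By \eqref{eq:squares},
\[j_{d,c}^*L_c\Theta_c\simeq j_{\leq d}^*L\simeq L_d\Theta_{d,c}\Theta_c.\]
Since $\Theta_c$ has a fully faithful adjoint, precomposition with $\Theta_c$ is fully faithful on functor categories \cite[I.1.3]{GZ}. So this isomorphism comes from a unique isomorphism $j_{d,c}^*L_c\simeq L_d\Theta_{d,c}$. The cocycle condition for three indices holds after precomposition with the truncation from $\CB$, hence it holds. Thus the $L_d$ induce a functor between the inverse limits, and \eqref{eq:squares} identifies it with $L$.
\end{proof}

\section{Extensions}

In this section we prove Theorem B. We keep $1\leq d<\infty$ and $j=j_{\leq d}$.

\subsection{Perverse extensions and approximations}
For $A\in\CB^{\leq d}$ there is a unique morphism $\Psi_{d!}A\to\Psi_{d*}A$ extending $\id_A$. Its degreewise image is a connected bialgebra, denoted by $\Psi_{d!*}A$.

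\begin{thm}\label{thm:B1}
The functor $\pj_*$ is right adjoint to $j^*\colon\FP\to\FP_{\leq d}$, and
\[\pj_!L_d\simeq L\Psi_{d!},\qquad\pj_*L_d\simeq L\Psi_{d*},\qquad j_{!*}L_d\simeq L\Psi_{d!*}.\]
\end{thm}
\begin{proof}
A morphism $f\colon j^*\GG\to\FF$ in $\FP_{\leq d}$ extends uniquely to a morphism of perverse sheaves $\GG\to\pj_*\FF$. Compatibility with the factorization data is the equality of two morphisms
\[\GG^{\boxtimes_\varphi r}\longrightarrow a_\varphi^*\,\pj_*\FF\simeq{}^p(j^r)_*a_\varphi^*\FF.\]
They agree on $\sym_{\leq d}(U)^r$, so they are equal by adjunction for perverse sheaves. This proves the first claim. The first two isomorphisms follow from \eqref{eq:squares} and uniqueness of adjoints.

By the two adjunctions, $\id_\FF$ extends to morphisms $\pj_!\FF\to j_{!*}\FF\to\pj_*\FF$ in $\FP$. On underlying sheaves they are the canonical epimorphism and monomorphism. Exactness of the $\Phi_n$ gives the third isomorphism.
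\end{proof}

\begin{cor}
The $d$-th approximation $\Psi_{d!}\Theta_d$ of \cite{CER-A} corresponds to $\pj_!j^*$. A connected bialgebra $A$ has an algebra presentation with generators and relations of degree at most $d$ if and only if $\pj_!j^*L(A)\to L(A)$ is an isomorphism.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:B1} and \eqref{eq:squares}. The algebra $\Psi_{d!}\Theta_dA$ has such a presentation by construction. Conversely, if $A$ has one, then algebra morphisms out of $A$ correspond to morphisms out of its truncation, so $\Psi_{d!}\Theta_dA\to A$ is invertible.
\end{proof}

\subsection{Derived extensions}
Put $\alpha(n)=(d-1)\lfloor n/(d+1)\rfloor$. Call a subset of $\{1,\dots,n-1\}$ \emph{admissible} if it contains no $d$ consecutive integers. For $Z\subseteq W\subseteq\{1,\dots,n-1\}$ let $K(Z,W)$ be the following complex of vector spaces. Its basis consists of the admissible $Y$ with $Z\subseteq Y\subseteq W$, placed in degree $|Y|-|Z|$. Its differential adds one element in all admissible ways, with the usual simplicial signs.

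The next bound is known as the regularity of path ideals of a line, see \cite{AF}. We include a proof.

\begin{lem}\label{lem:comb}
We have $H^iK(Z,W)=0$ for $i>\alpha(n)$, and $H^{\alpha(n)}K(\emptyset,W)\neq0$ for some $W$.
\end{lem}
\begin{proof}
Let $K_n=K(\emptyset,\{1,\dots,n-1\})$ and $K_0=\Bbbk$. Then $K_1=\Bbbk$. For $2\leq n\leq d$ all subsets are admissible, so $K_n$ is acyclic. Let $n>d$. An admissible set containing $\{2,\dots,d\}$ contains neither $1$ nor $d+1$. Such sets span a subcomplex isomorphic to $K_{n-d-1}[1-d]$. The remaining admissible sets come in pairs $Y$, $Y\cup\{1\}$, and the quotient complex is the cone of an isomorphism. By induction $K_n$ is quasi-isomorphic to $\Bbbk[-\alpha(n)]$ if $n\equiv0,1\pmod{d+1}$, and is acyclic otherwise.

The complement of $W$ cuts $\{1,\dots,n-1\}$ into possibly empty runs of lengths $n_l-1$ with $\sum_ln_l=n$, and $K(\emptyset,W)=\bigotimes_lK_{n_l}$. Since $\sum_l\alpha(n_l)\leq\alpha(n)$, the vanishing holds for $Z=\emptyset$. Taking $\lfloor n/(d+1)\rfloor$ of the $n_l$ equal to $d+1$ and the others equal to $1$ gives the non-vanishing.

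For general $Z$ we use induction on $|Z|$. For $w\in W\setminus Z$ there is an exact sequence
\[0\to K(Z\cup\{w\},W)[-1]\to K(Z,W)\to K(Z,W\setminus\{w\})\to0.\]
It places $H^iK(Z\cup\{w\},W)$ between $H^iK(Z,W\setminus\{w\})$ and $H^{i+1}K(Z,W)$.
\end{proof}

\begin{thm}\label{thm:B2}
Let $\FF$ be a perverse sheaf on $\sym_{\leq d}^n(\CC)$, with $n\geq1$. Then ${}^pH^i(j_*\FF)=0$ and ${}^pH^{-i}(j_!\FF)=0$ for $i>\alpha(n)$. If $\FF$ is a non-zero shifted constant sheaf, both are non-zero for $i=\alpha(n)$.
\end{thm}
\begin{proof}
Verdier duality exchanges $j_!$ with $j_*$ and $\Vu$ with $\Vu^{op}$, so we consider $j_*$ only.

If $\GG\neq0$ is perverse, then $\iota^!\GG\neq0$. Indeed, choose a stratum $S$ that is open in the support of $\GG$, of complex dimension $r$. Near $S$ the sheaf $\GG$ is $\mathcal L[r]$ for a non-zero local system $\mathcal L$ on $S$. The set $S\cap\sym^n(\RR)$ is a non-empty submanifold of real codimension $r$ in $S$, so along it $\iota^!\GG$ has the stalks of $\mathcal L$.

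Let $j'$ and $\iota'$ be the inclusions of $\sym^n_{\leq d}(\RR)$ in $\sym^n(\RR)$ and in $\sym^n_{\leq d}(\CC)$. Theorem \ref{thm:KS}(1) and base change give
\[\iota^!\,{}^pH^i(j_*\FF)=\mathcal H^i(\iota^!j_*\FF)=\mathcal H^i(j'_*\mathcal E),\qquad\mathcal E=(\iota')^!\FF.\]
Here $\mathcal E$ is the restriction of $\iota^!j_{!*}\FF$, so it is a sheaf that is constant on cells.

The smallest point of a real divisor and the gaps between consecutive points identify $\sym^n(\RR)$ with $\RR\times\RR_{\geq0}^{n-1}$. The cells are the sets $C_Z$, where $Z\subseteq\{1,\dots,n-1\}$ is the set of vanishing gaps, and $C_Z\subseteq\sym^n_{\leq d}(\RR)$ exactly when $Z$ is admissible. So $\mathcal E$ has a finite filtration whose quotients are constant sheaves $V_{C_Z}$ on admissible cells, extended by zero. Each of these has a resolution
\[V_{\overline C_Z}\to\bigoplus_{w\notin Z}V_{\overline C_{Z\cup\{w\}}}\to\cdots\]
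by constant sheaves on closed faces.

Let $B$ be a small box around a point of $C_W$. The set $\overline C_Y\cap B\cap\sym^n_{\leq d}(\RR)$ is empty unless $Y$ is admissible and $Y\subseteq W$. In that case it lies between the convex set $\overline C_Y\cap B$ and its relative interior, so it is contractible. Hence the stalk of $j'_*V_{C_Z}$ along $C_W$ is $V\otimes_\Bbbk K(Z,W)$ if $Z\subseteq W$, and is zero otherwise. The vanishing now follows from Lemma \ref{lem:comb}.

Finally let $\FF=V[n]$ be constant. The space $\sym^n(\CC)$ is a complex manifold of dimension $n$, and $\sym^n(\RR)$ is a topological $n$-manifold with boundary, with interior $C_\emptyset$. Comparing dualizing complexes gives $\mathcal E\simeq V_{C_\emptyset}$. The second part of Lemma \ref{lem:comb} gives the non-vanishing.
\end{proof}

\section{Uniqueness of factorization data}\label{sec:unique}

In this section we prove Theorem C. The field $\Bbbk$ is algebraically closed and $\Vu=\Vect_\Gamma^\chi$ satisfies \eqref{eq:hyp}. We put $q(a)=\chi(a,a)$. Until Theorem \ref{thm:C}, $d$ is finite and $\FF$ is a fixed perverse sheaf on $\sym_{\leq d}(U)$.

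\subsection{The algebra attached to two factorization data}
Each $\FF_n$ is a finite direct sum of perverse sheaves of vector spaces $\FF_{n,a}$, with $a\in\Gamma$. Let $Q_n$ be the algebra of \emph{all} endomorphisms of $\FF_n$ as a perverse sheaf of vector spaces, whether or not they preserve weights. Let $1_a\in Q_n$ be the projector on $\FF_{n,a}$.

As a stratified space $\sym^n_{\leq d}(U)$ is homeomorphic to the algebraic variety $\sym^n_{\leq d}(\CC)$, so $Q_n$ is finite-dimensional. Perverse sheaves have no negative extensions. So by the K\"unneth formula the algebra of all endomorphisms of $\FF_{n_1}\boxtimes\dots\boxtimes\FF_{n_r}$ is $Q_{n_1}\otimes\dots\otimes Q_{n_r}$.

Let $\mu,\nu\in\FD(\FF)$. For $f\in\prod_nQ_n$ and $\varphi\in E_2(r)$ put
\[f^\varphi=\nu_\varphi^{-1}\circ a_\varphi^*f\circ\mu_\varphi.\]
Monodromy is natural for all morphisms of sheaves of vector spaces. So (F1) gives
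\begin{equation}\label{eq:path}
f^\psi\circ R_\gamma=R_\gamma\circ f^\varphi
\end{equation}
for each path $\gamma$ from $\varphi$ to $\psi$. In particular $f^\varphi$ is the same for all standard $\varphi\in E_2(r)$. We denote it by $\Delta^{(r)}f$. For $r=2$ we obtain linear maps
\[\Delta_{\nu\mu}\colon Q_{m+n}\to Q_m\otimes Q_n.\]
For a third datum $\lambda$, the definition gives
\begin{equation}\label{eq:mult}
\Delta_{\lambda\mu}(gf)=\Delta_{\lambda\nu}(g)\Delta_{\nu\mu}(f),\qquad\Delta_{\mu\mu}(1_a)=\sum_{a'+a''=a}1_{a'}\otimes1_{a''}.
\end{equation}
By (F2) we have $\Delta^{(r+s)}=(\Delta^{(r)}\otimes\Delta^{(s)})\Delta_{\nu\mu}$, with $\Delta^{(1)}=\id$ and $\Delta^{(0)}f=f_0$. So $\Delta_{\nu\mu}$ is coassociative and counital, and its transpose makes $\bigoplus_nQ_n^*$ an associative unital algebra.

Let $\OO_{\nu\mu}$ be the subalgebra generated by $Q_1^*,\dots,Q_d^*$. A functional $x\in Q_n^*$ has \emph{bidegree} $(b,a)$ if $x(f)=x(1_bf1_a)$ for all $f$. By \eqref{eq:mult} this defines an algebra grading $\OO_{\nu\mu}=\bigoplus_{b,a}\OO_{\nu\mu}^{b,a}$. We define a linear form on $\OO_{\nu\mu}$ by $\varepsilon(x)=\sum_nx_n(1)$, where $x_n\in Q_n^*$ are the components of $x$.

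\begin{lem}\label{lem:O}
With this notation:
\begin{enumerate}
\item For $x\in\OO_{\nu\mu}^{b,a}$ and $y\in\OO_{\nu\mu}^{b',a'}$,
\begin{equation}\label{eq:comm}
\chi(b,b')\,xy=\chi(a,a')\,yx.
\end{equation}
\item The transposes of the products of the $Q_n$ define an algebra morphism $\kappa\colon\OO_{\mu\mu}\to\OO_{\mu\nu}\otimes\OO_{\nu\mu}$ to the ordinary tensor product of algebras, and $(\varepsilon\otimes\varepsilon)\kappa=\varepsilon$.
\item The form $\varepsilon$ vanishes on $\OO_{\nu\mu}^{b,a}$ for $b\neq a$. On $\OO_{\mu\mu}$ it is multiplicative.
\item Let $h_n\in Q_n$, $0\leq n\leq d$, preserve weights, with $h_0=1$. They form a morphism between the truncations of $(\FF,\mu)$ and $(\FF,\nu)$ in $\FP^{\leq d}$ if and only if $\Delta_{\nu\mu}(h_{m+n})=h_m\otimes h_n$ whenever $m+n\leq d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\varphi\in E_2(2)$ be standard, let $\sigma=(1\,2)$, and let $\gamma$ be the elementary braiding from $\varphi$ to $\varphi^\sigma$. By (F3) and \eqref{eq:path}, $\sigma^*(f^\varphi)\circ R_\gamma=R_\gamma\circ f^\varphi$. On $\FF_{m,a}\boxtimes\FF_{n,a'}$ the map $R_\gamma$ is $\chi(a,a')$ times the usual symmetry of complexes of vector spaces. This symmetry is natural for all morphisms. Taking the component from weights $(a,a')$ to weights $(b',b)$ gives
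\[\chi(a,a')\,(y\otimes x)(\Delta_{\nu\mu}f)=\chi(b,b')\,(x\otimes y)(\Delta_{\nu\mu}f)\]
for $x\in Q_m^*$ and $y\in Q_n^*$ of the given bidegrees.

(2) We set $\kappa(x)(g\otimes f)=x(gf)$. This is multiplicative by \eqref{eq:mult}, and it maps $Q_n^*$ to $Q_n^*\otimes Q_n^*$, so it respects the subalgebras. The last identity is $1\cdot1=1$.

(3) We have $1_b1_a=0$ for $b\neq a$, and $\Delta_{\mu\mu}(1)=1\otimes1$.

(4) Being a morphism means that $h^\varphi=h^{\boxtimes_\varphi r}$ in degrees at most $d$, for all $\varphi$. The stated condition is the case of standard $\varphi$ with $r=2$. It implies the case of all standard $\varphi$ by coassociativity. The general case follows from \eqref{eq:path}, since $E_2(r)$ is connected and $R_\gamma$ is natural for weight-preserving maps.
\end{proof}

If $\mu\neq\nu$, the form $\varepsilon$ need not be multiplicative on $\OO_{\nu\mu}$. We shall use it only to show that a certain element is not nilpotent.

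\subsection{Minors}
For $1\leq n\leq d$ choose a basis $(v_i)_{i\in I_n}$ of $Q_n$ with $v_i\in1_{a_i}Q_n$, and fix a total order on $I=\coprod_nI_n$. For $i,j\in I_n$ define $t_{ij}\in Q_n^*$ by $fv_j=\sum_it_{ij}(f)v_i$. The $t_{ij}$ span $Q_n^*$, so they generate each of the algebras $\OO_{\nu\mu}$. The bidegree of $t_{ij}$ is $(a_i,a_j)$, the matrix $(\varepsilon(t_{ij}))$ is the identity, and $\kappa(t_{ik})=\sum_jt_{ij}\otimes t_{jk}$.

The $a_i$ generate a finitely generated subgroup $\Gamma_0$ of $\Gamma$. Choose a homomorphism $\ell\colon\Gamma_0\to\RR$ whose kernel is the torsion subgroup. By \eqref{eq:hyp}, an element $a\in\Gamma_0$ is determined by the pair $(\ell(a),q(a))$.

Fix a square root of each element of $\Bbbk^\times$, and put $p_{ik}=\chi(a_i,a_k)\chi(a_k,a_i)$. If $q(a_i)=q(a_k)$ and $p_{ik}=q(a_i)^2$, let $s_{ik}=q(a_i)$. Otherwise let $s_{ik}$ be the fixed square root of $p_{ik}$. Then $s_{ik}=s_{ki}$ depends only on $q(a_i)$, $q(a_k)$ and $p_{ik}$. The scalars $c_{ik}=\chi(a_i,a_k)/s_{ik}$ satisfy $c_{ik}c_{ki}=1$ and $c_{ii}=1$.

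\begin{lem}\label{lem:nil}
The ideal $\mathfrak n_{\nu\mu}\subseteq\OO_{\nu\mu}$ generated by the $t_{ij}$ with $q(a_i)\neq q(a_j)$ is nilpotent. Modulo $\mathfrak n_{\nu\mu}$ we have
\begin{equation}\label{eq:AST}
c_{ik}\,t_{ij}t_{kl}=c_{jl}\,t_{kl}t_{ij}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:comm}, $q(a_i)t_{ij}^2=q(a_j)t_{ij}^2$. So the finitely many generators of $\mathfrak n_{\nu\mu}$ have square zero. They commute with all the $t_{kl}$ up to non-zero scalars, so the ideal is nilpotent.

To prove \eqref{eq:AST} we may assume that $q(a_i)=q(a_j)$ and $q(a_k)=q(a_l)$. Applying \eqref{eq:comm} twice gives $(p_{ik}-p_{jl})t_{ij}t_{kl}=0$. If $p_{ik}\neq p_{jl}$, both sides of \eqref{eq:AST} vanish. Otherwise $s_{ik}=s_{jl}$, and \eqref{eq:AST} is \eqref{eq:comm} divided by this scalar.
\end{proof}

Relations \eqref{eq:AST} are a case of the multiparameter quantum matrix relations, and we define minors in the usual way, cf.\ \cite{AST}. Let $\Lambda$ be the algebra with generators $\xi_i$, $i\in I$, and relations $\xi_i^2=0$, $\xi_i\xi_k=-c_{ik}\xi_k\xi_i$. The ordered products $\xi_J$, $J\subseteq I$, form a basis. For $j\in I_n$ put
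\[\eta_j=\sum_{i\in I_n}\xi_i\otimes t_{ij}\in\Lambda\otimes\OO_{\nu\mu}.\]
By \eqref{eq:AST}, modulo $\Lambda\otimes\mathfrak n_{\nu\mu}$ we have
\begin{equation}\label{eq:eta}
\eta_j\eta_l=-c_{jl}\eta_l\eta_j,\qquad\eta_j^2=0.
\end{equation}
For $K\subseteq I_n$ write the ordered product $\eta_K$ as $\sum_J\xi_J\otimes D_{J,K}$, where $J\subseteq I_n$ and $|J|=|K|$. The minor $D_{J,K}$ has bidegree $(a_J,a_K)$, where $a_J=\sum_{i\in J}a_i$. We use the same symbols for all pairs of factorization data.

We have $(\id\otimes\kappa)\eta_k=\sum_j\eta_j\otimes t_{jk}$. By \eqref{eq:eta}, $\xi_j\mapsto\eta_j$ defines an algebra morphism $\Lambda\to\Lambda\otimes\OO_{\mu\nu}/\mathfrak n_{\mu\nu}$. Hence $(\id\otimes\kappa)\eta_K\equiv\sum_J\eta_J\otimes D_{J,K}$. The coefficient of $\xi_K$ gives the Cauchy--Binet formula
\begin{equation}\label{eq:CB}
\kappa(D_{K,K})\equiv\sum_JD_{K,J}\otimes D_{J,K}\pmod{\mathfrak n_{\mu\nu}\otimes\OO_{\nu\mu}}.
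\end{equation}

Call $K$ \emph{leading} if it is non-empty and of the form $\{i\in I_n:\ell(a_i)\geq r\}$, with $1\leq n\leq d$ and $r\in\RR$. The $D_{K,K}$ commute with one another by \eqref{eq:comm}. We put
\[\delta=\prod_{K\text{ leading}}D_{K,K}.\]

\begin{lem}\label{lem:delta}
The element $\delta\in\OO_{\nu\mu}$ is not nilpotent.
\end{lem}
\begin{proof}
Give $\OO_{\mu\nu}\otimes\OO_{\nu\mu}^{b,a}$ the \emph{height} $\ell(b-a)$. This is an $\RR$-grading of the algebra $\OO_{\mu\nu}\otimes\OO_{\nu\mu}$, and $\varepsilon\otimes\varepsilon$ vanishes in non-zero heights.

If $K\subseteq I_n$ is leading and $J\subseteq I_n$ is a different subset of the same size, then $\ell(a_J)<\ell(a_K)$. So \eqref{eq:CB} gives
\[\kappa(\delta)=\delta\otimes\delta+x+y,\]
where all components of $x$ have negative height and $y\in\mathfrak n_{\mu\nu}\otimes\OO_{\nu\mu}$. On $\OO_{\mu\mu}$ the form $\varepsilon$ is multiplicative and $\varepsilon(\delta)=1$. Therefore, for every $N$,
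\begin{equation}\label{eq:one}
(\varepsilon\otimes\varepsilon)\big((\delta\otimes\delta+x+y)^N\big)=\varepsilon(\delta^N)=1.
\end{equation}

Expand the power as a sum of words in the three letters $\delta\otimes\delta$, $x$, $y$. Choose $m\geq1$ with $\mathfrak n_{\mu\nu}^m=0$. Choose $\tau>0$ and an integer $C\geq1$ such that the components of $x$ have height at most $-\tau$ and those of $y$ have height at most $C\tau$. A word with at least $m$ letters $y$ is zero. A word with fewer than $m$ letters $y$ and at least $mC$ letters $x$ has only components of negative height. So a word contributing to \eqref{eq:one} has fewer than $M=m+mC$ letters different from $\delta\otimes\delta$.

Let $e\geq1$ and take $N=Me$. Then each contributing word contains $e$ consecutive letters $\delta\otimes\delta$. By \eqref{eq:one} some word contributes, so $\delta^e\otimes\delta^e\neq0$.
\end{proof}

\subsection{The Gauss decomposition}
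The element $\delta$ commutes with each homogeneous element up to a non-zero scalar, so we can form the Ore localization
\[\mathcal R=(\OO_{\nu\mu}/\mathfrak n_{\nu\mu})[\delta^{-1}].\]
It is non-zero by Lemmas \ref{lem:nil} and \ref{lem:delta}. It is bigraded and still satisfies \eqref{eq:comm}, because $\chi$ is a bicharacter. It is generated by finitely many elements that commute up to non-zero scalars, so it is Noetherian.

For $1\leq n\leq d$ let $t_n\in Q_n\otimes\mathcal R$ be the image of the canonical element of $Q_n\otimes Q_n^*$. By the definition of the product in $\OO_{\nu\mu}$, for $m,n\geq1$ with $m+n\leq d$ we have
\begin{equation}\label{eq:tt}
(\Delta_{\nu\mu}\otimes\id)(t_{m+n})=t_m^{(1)}t_n^{(2)}\quad\text{in }Q_m\otimes Q_n\otimes\mathcal R.
\end{equation}
The superscripts indicate which of the first two tensor factors is occupied.

\begin{lem}\label{lem:gauss}
We can write $t_n=u_nh_nw_n$, with $h_n$ invertible and
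\begin{gather*}
u_n\in1+\sum_{\ell(b)<\ell(a)}1_bQ_n1_a\otimes\mathcal R^{b-a,0},\qquad
w_n\in1+\sum_{\ell(b)>\ell(a)}1_bQ_n1_a\otimes\mathcal R^{0,a-b},\\
h_n^{\pm1}\in\sum_a1_aQ_n1_a\otimes\mathcal R^{\pm a,\pm a}.
\end{gather*}
\end{lem}
\begin{proof}
Let $K=\{i\in I_n:\ell(a_i)\geq r\}$ be leading and let $j,l\in K$. By \eqref{eq:eta}, over $\mathcal R$ the product $\eta_{K\setminus\{j\}}\eta_l$ is zero if $l\neq j$, and is a non-zero scalar multiple of $\eta_K$ if $l=j$. Its coefficient of $\xi_K$ is
\[\sum_{i\in K}z_i\,D_{K\setminus\{i\},K\setminus\{j\}}\,t_{il},\qquad\text{where }\xi_{K\setminus\{i\}}\xi_i=z_i\xi_K.\]
Since $D_{K,K}$ is invertible in $\mathcal R$, the matrix $(t_{il})_{i,l\in K}$ has a left inverse. As $\mathcal R$ is Noetherian, the matrix is invertible.

Let $e=\sum_{\ell(a)\geq r}1_a$. Left multiplication identifies $eQ_ne$ with the commutant of the right action of $Q_n$ on $eQ_n$. So $eQ_ne\otimes\mathcal R$ is the commutant of this action in the ring of $K\times K$ matrices over $\mathcal R$. The element $et_ne$ corresponds to $(t_{il})_{i,l\in K}$, whose inverse also lies in the commutant. Thus $et_ne$ is invertible in $eQ_ne\otimes\mathcal R$.

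Write $t^{ba}=1_bt_n1_a$. Its coefficients lie in $\mathcal R^{b,a}$, and it vanishes unless $q(a)=q(b)$. So $t_n$ is block diagonal with respect to the values of $q$, and in each block $\ell$ orders the weights totally. In each block we perform Gaussian elimination in decreasing order of $\ell$. All pivots are invertible because all the corners $et_ne$ are.

If $a$ is the first weight of a block, the pivot $t^{aa}$ has bidegree $(a,a)$, so its inverse has bidegree $(-a,-a)$. The entries $t^{ba}(t^{aa})^{-1}$ of $u_n$ have bidegree $(b-a,0)$. The entries $(t^{aa})^{-1}t^{ab}$ of $w_n$ have bidegree $(0,b-a)$. The entries $t^{bb'}-t^{ba}(t^{aa})^{-1}t^{ab'}$ of the remaining matrix again have bidegree $(b,b')$. The lemma follows by induction on the number of weights.
\end{proof}

\begin{lem}\label{lem:h}
For $m,n\geq1$ with $m+n\leq d$ we have $(\Delta_{\nu\mu}\otimes\id)(h_{m+n})=h_m^{(1)}h_n^{(2)}$.
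\end{lem}
\begin{proof}
We view elements of $Q_m\otimes Q_n\otimes\mathcal R$ as block matrices for the idempotents $\sum_{\ell(a+a')=r}1_a\otimes1_{a'}$, ordered by decreasing $r$. By \eqref{eq:mult}, the left side of \eqref{eq:tt} is
\[(\Delta_{\nu\nu}\otimes\id)(u_{m+n})\cdot(\Delta_{\nu\mu}\otimes\id)(h_{m+n})\cdot(\Delta_{\mu\mu}\otimes\id)(w_{m+n}).\]
The three factors are lower unitriangular, block diagonal and upper unitriangular.

Write $t_m^{(1)}=uhw$ and $t_n^{(2)}=u'h'w'$ as in Lemma \ref{lem:gauss}. By \eqref{eq:comm}, $\mathcal R^{0,a}$ commutes with $\mathcal R^{b,0}$ for all $a,b$. So $wu'=u'w$, and the right side of \eqref{eq:tt} is
\[(u\cdot hu'h^{-1})\cdot hh'\cdot\big((h')^{-1}wh'\cdot w'\big).\]
This is a decomposition of the same shape. The middle factor of such a decomposition is unique: if $U_1H_1W_1=U_2H_2W_2$, then $U_2^{-1}U_1H_1=H_2W_2W_1^{-1}$, and the diagonal blocks give $H_1=H_2$.
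\end{proof}

To reach $d=\infty$ we use the following standard fact.

\begin{lem}\label{lem:ML}
Let $(H_d)_{d\geq1}$ be an inverse system of linear algebraic groups over $\Bbbk$. Suppose it acts compatibly on an inverse system of non-empty sets $(X_d)$, each action being transitive. Then $\varprojlim X_d\neq\emptyset$.
\end{lem}
\begin{proof}
For fixed $d$ the images of $H_c\to H_d$ form a decreasing chain of closed subgroups, which stabilizes. The images of $X_c\to X_d$ are nested orbits of these subgroups, so they stabilize too. The stable images form an inverse system of non-empty sets with surjective maps.
\end{proof}

\begin{thm}\label{thm:C}
Let $1\leq d\leq\infty$, let $\FF$ be a perverse sheaf on $\sym_{\leq d}(U)$, and let $\mu,\nu\in\FD(\FF)$. Then $(\FF,\mu)\simeq(\FF,\nu)$ in $\FP_{\leq d}$.
\end{thm}
\begin{proof}
Let $d$ be finite. The coefficients of the $h_n^{\pm1}$ lie in $\bigoplus_a\mathcal R^{a,a}$, which is commutative by \eqref{eq:comm}. They generate a non-zero finitely generated commutative algebra. By the Nullstellensatz it has a homomorphism to $\Bbbk$. Applying it to the $h_n$ gives invertible weight-preserving elements of $Q_n$, for $1\leq n\leq d$. By Lemmas \ref{lem:h} and \ref{lem:O}(4), they form, with $h_0=1$, an isomorphism between the truncations of $(\FF,\mu)$ and $(\FF,\nu)$ in $\FP^{\leq d}$. By Theorem \ref{thm:CER}(1) it extends to an isomorphism in $\FP_{\leq d}$.

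Let now $\FF$ be a perverse sheaf on $\sym(U)$. For finite $c$ let $X_c$ be the set of isomorphisms between the truncations of $(\FF,\mu)$ and $(\FF,\nu)$ in $\FP^{\leq c}$. It is non-empty by the finite case applied to $j_{\leq c}^*\FF$. The automorphism group $H_c$ of the first truncation acts transitively on $X_c$. By Lemma \ref{lem:O}(4), $H_c$ is a closed subgroup of $\prod_{n\leq c}Q_n^\times$. Lemma \ref{lem:ML} gives a compatible family of isomorphisms, that is, an isomorphism in $\FP$.
\end{proof}

\begin{remark}
Although $\FP_{\leq d}\simeq\FP^{\leq d}$, the theorem does not carry over to the divisors of degree at most $d$. The components of high degree are used in \eqref{eq:one}. For an example take $\Gamma=0$, $d=2$ and $V=\Bbbk^4$. Let $A^\omega$ be the enveloping algebra of $V\oplus\Bbbk$, in degrees $1$ and $2$, with bracket a non-zero form $\omega\colon\bigwedge^2V\to\Bbbk$. Then $A_2^\omega=V^{\otimes2}/\ker\omega$, and $L(A^\omega)_2$ is the perverse sheaf of the diagram $V^{\otimes2}\rightleftarrows A^\omega_2$ given by product and coproduct \cite[\S5.2]{KS}. The action of $GL(\bigwedge^2V)$ shows that, up to isomorphism, this diagram does not depend on $\omega$. But forms of rank $2$ and $4$ give non-isomorphic objects of $\CB^{\leq2}$.
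\end{remark}

\section{Representations of finite groups}

In this section we prove Theorem D. The field $\Bbbk$ is algebraically closed, $G$ is a finite group, and $\Rep(G)$ is the symmetric category of its finite-dimensional representations. As this category is semisimple, a perverse sheaf with values in it is a perverse sheaf of vector spaces with an action of $G$. A factorized one is a factorized sheaf of vector spaces $(\FF,\mu)$ with a homomorphism $\rho\colon G\to H=\Aut(\FF,\mu)$. We use the notation of Section \ref{sec:unique} with $\Gamma=0$, and write $h_n\in Q_n^\times$ for the components of $h\in H$.

\begin{lem}\label{lem:algconj}
Let $Q$ be a finite-dimensional algebra. Element-conjugate homomorphisms $\rho,\rho'\colon G\to Q^\times$ are conjugate.
\end{lem}
\begin{proof}
Let $M$ be the right $Q$-module $Q$, with $G$ acting on the left through $\rho$. Then $M=\bigoplus_SS\otimes P_S$, where $S$ runs over the simple $G$-modules and each $P_S$ is a projective right $Q$-module. Define $M'$ and $P'_S$ in the same way from $\rho'$.

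Let $N$ be a simple left $Q$-module. Then $\dim(P_S\otimes_QN)$ is the multiplicity of $S$ in $N$, with $G$ acting through $\rho$. The characters of $N$ for $\rho$ and $\rho'$ agree, so $\dim(P_S\otimes_QN)=\dim(P'_S\otimes_QN)$. These numbers determine a projective module, so $M\simeq M'$. An isomorphism is left multiplication by a unit of $Q$, and this unit conjugates $\rho$ to $\rho'$.
\end{proof}

\begin{lem}\label{lem:eltconj}
Let $1\leq d\leq\infty$ and let $(\FF,\mu)\in\FP_{\leq d}$ be a factorized sheaf of vector spaces. Let $s,s'\in H$ have finite order. If $s_n$ and $s'_n$ are conjugate in $Q_n^\times$ for every $n\geq0$, then $s$ and $s'$ are conjugate in $H$.
\end{lem}
\begin{proof}
Let first $d$ be finite. Then $\OO=\OO_{\mu\mu}$ is a commutative bialgebra with coproduct $\kappa$ and counit $\varepsilon$. The element $\delta=\prod_{n=1}^d\det(t_{ij})_{i,j\in I_n}$ is group-like. The localization $\OO[\delta^{-1}]$ is a quotient bialgebra of the coordinate ring of $\prod_{n=1}^dGL(Q_n)$. A quotient bialgebra of a commutative Hopf algebra is a Hopf algebra \cite{Ni}. So $\OO[\delta^{-1}]$ is a Hopf algebra, and it is reduced by Cartier's theorem.

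Each $h\in H$ defines a character $x\mapsto x(h)=\sum_nx_n(h_n)$ of $\OO[\delta^{-1}]$. Conversely, a character is determined by its values on $Q_1^*,\dots,Q_d^*$. These values define an automorphism in $\FP^{\leq d}$ by Lemma \ref{lem:O}(4), hence a unique element of $H$ by Theorem \ref{thm:CER}(1). So $\OO[\delta^{-1}]$ is the coordinate ring of the linear algebraic group $H$.

Let $c$ be a regular class function on $H$. Choose $N\geq0$ and $x\in\OO$ with image $c\delta^N$. Then $\kappa(x)-\kappa^{op}(x)$ is killed by a power of $\delta\otimes\delta$. After multiplying $x$ by a power of $\delta$ and increasing $N$, we have $\kappa(x)=\kappa^{op}(x)$. This says that $x_n(gf)=x_n(fg)$ on each $Q_n$, so $x(s)=x(s')$. Also $\delta(s)=\delta(s')\neq0$. Hence $c(s)=c(s')$.

Regular class functions separate the conjugacy classes of elements of finite order. Indeed, $H$ is the semidirect product of its unipotent radical and a possibly disconnected reductive subgroup $H'$, and every finite subgroup is conjugate into $H'$ \cite{Mo}. Semisimple classes of $H'$ are closed \cite[Theorem 9.2]{Bo}. As $H'$ is reductive, they are separated by its regular class functions, and these pull back to $H$. So $s$ and $s'$ are conjugate.

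Let now $d=\infty$. The hypothesis passes to the restriction to each $\sym_{\leq c}(U)$. So the set $X_c$ of elements of $H_c$ conjugating the image of $s$ to the image of $s'$ is non-empty. The centralizer of the image of $s$ acts transitively on $X_c$, and Lemma \ref{lem:ML} concludes the proof.
\end{proof}

\begin{thm}\label{thm:D}
Let $\Vu=\Rep(G)$ and $1\leq d\leq\infty$.
\begin{enumerate}
\item Let $(\FF,\mu)\in\FP_{\leq d}$, with action $\rho\colon G\to H$. Then $\FD(\FF)/\Aut(\FF)$ is in bijection with the set of $H$-conjugacy classes of homomorphisms $G\to H$ that are element-conjugate to $\rho$.
\item Let $d\geq2$. Then $\Aut(\FF)$ has at most one orbit on $\FD(\FF)$ for every $\FF$ if and only if $G$ is cyclic.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\nu\in\FD(\FF)$. By Theorem \ref{thm:C} for $\Gamma=0$, the objects $(\FF,\nu)$ and $(\FF,\mu)$ are isomorphic once the action of $G$ is forgotten. So $(\FF,\nu)$ is isomorphic to the factorized sheaf of vector spaces $(\FF,\mu)$ equipped with some action $\rho'\colon G\to H$. Two actions give isomorphic objects if and only if they are conjugate in $H$.

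An action $\rho'$ arises in this way if and only if the perverse sheaves with $G$-action $(\FF,\rho')$ and $(\FF,\rho)$ are isomorphic. This means that $\rho_n,\rho'_n\colon G\to Q_n^\times$ are conjugate for every $n$. By Lemmas \ref{lem:algconj} and \ref{lem:eltconj}, this holds if and only if $\rho$ and $\rho'$ are element-conjugate in $H$.

(2) Element-conjugate homomorphisms from a cyclic group are conjugate, as one sees on a generator. Assume that $G$ is not cyclic. We use the classical phenomenon, going back to Gassmann, of non-isomorphic $G$-sets with the same character. The rank of the Burnside ring of $G$ is the number of conjugacy classes of subgroups. The number of fixed points of $g$ on a $G$-set depends only on the conjugacy class of $\langle g\rangle$, and there are fewer classes of cyclic subgroups. So there are non-isomorphic finite $G$-sets with the same character, say of cardinality $m$. They give non-conjugate homomorphisms $\rho,\rho'\colon G\to\mathbb S_m$. These are element-conjugate, since the fixed point numbers of the powers of a permutation determine its cycle type.

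Let $\mathfrak g$ be the direct sum of $m$ Heisenberg Lie algebras with bases $x_i,y_i,z_i$ and brackets $[x_i,y_i]=z_i$. Give $x_i,y_i$ degree $1$ and $z_i$ degree $2$. Let $A$ be its enveloping algebra, and let $(\FF,\mu)$ be the restriction of $L(A)$ to $\sym_{\leq d}(U)$. By Theorem \ref{thm:A}, $H=\Aut(\Theta_dA)$ if $d$ is finite, while $H=\Aut(A)$ if $d=\infty$. Permuting the summands embeds $\mathbb S_m$ in $H$.

Since $d\geq2$, an element of $H$ acts on the spaces $\mathfrak g_1,\mathfrak g_2$ of primitive elements of degrees $1$ and $2$, and preserves the bracket. For $\zeta\in\mathfrak g_2^*$, the rank of the form $\zeta([-,-])$ on $\mathfrak g_1$ is twice the number of $i$ with $\zeta(z_i)\neq0$. So $H$ permutes the $m$ coordinate lines of $\mathfrak g_2^*$. This gives a homomorphism $H\to\mathbb S_m$ that is the identity on $\mathbb S_m$. Hence $\rho$ and $\rho'$ are element-conjugate but not conjugate in $H$. By (1), the sheaf $\FF$ with the action $\rho$ has at least two orbits of factorization data.
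\end{proof}

\begin{example}
Let $G=(\ZZ/2)^2$, with subgroups $C_1,C_2,C_3$ of order $2$. In the proof one can take the $G$-sets $G\sqcup G/G\sqcup G/G$ and $G/C_1\sqcup G/C_2\sqcup G/C_3$, so $m=6$. This gives two connected bialgebras in $\Rep(G)$, each generated by a $12$-dimensional component of degree $1$. Their perverse sheaves on $\sym^n(\CC)$ are isomorphic for every $n$, but the bialgebras are not isomorphic even modulo $3$. Here $\Rep(G)=\Vect^\chi_\Gamma$ with $\Gamma=(\ZZ/2)^2$ and $\chi=1$, so Theorem \ref{thm:C} needs some hypothesis on torsion.
\end{example}

\begin{remark}
The Yetter--Drinfeld modules over $G$ concentrated in degree $1\in G$ form a braided subcategory equivalent to $\Rep(G)$. It is a direct factor of the abelian category of all Yetter--Drinfeld modules. So if $G$ is not cyclic, uniqueness also fails for Yetter--Drinfeld modules, for all $2\leq d\leq\infty$.
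\end{remark}

\bigskip

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
SYMBOL & DESCRIPTION & WHERE\\
\hline
$\FP_{\leq d}$, $\FP^{\leq d}$ & truncated factorized sheaves & Section 2.1\\
$\CB^{\leq d}$, $\Theta_d$ & truncated bialgebras, truncation & Section 2.2\\
$L$, $\Phi$ & Kapranov--Schechtman equivalence & Theorem \ref{thm:KS}\\
$\Psi_{d!}$, $\Psi_{d*}$ & adjoints of $\Theta_d$ & Lemma \ref{lem:adj}\\
$L_d$, $\Phi^{\leq d}$ & truncated equivalence & Theorem \ref{thm:A}\\
$\alpha(n)$ & $(d-1)\lfloor n/(d+1)\rfloor$ & Section 4.2\\
$Q_n$ & all endomorphisms of $\FF_n$ & Section 5.1\\
$\OO_{\nu\mu}$ & algebra of two factorization data & Section 5.1\\
$\delta$ & product of the leading minors & Section 5.2
\end{tabular}
\end{center}

\end{document}
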